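\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\dual}{\mathrm{dual}}
\newcommand{\hsum}{\mathop{\widehat{\bigoplus}}\nolimits}
\newcommand{\htens}{\mathbin{\widehat{\otimes}}}
\newcommand{\iHom}{\underline{\operatorname{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fiber}{Fiber}
\DeclareMathOperator{\Ind}{Ind}
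\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Calk}{Calk}
\DeclareMathOperator{\Nuc}{Nuc}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Spf}{Spf}

\title{Nuclear modules and Fredholm sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Efimov's theorem that the $K$-theory of the
Clausen--Scholze category of nuclear modules on $\Spf(R^\wedge_I)$ is the limit
of the $K$-theories of the infinitesimal thickenings. The proof covers every
commutative ring with a finitely generated ideal and every accessible localizing
invariant. It rests on one short exact sequence of small stable categories, whose
first two terms are computed by Eilenberg swindles. The same argument applies to
Efimov's version of nuclear modules, and gives his theorem on inverse limits of
compactly generated categories.
\end{abstract}

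\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a noetherian commutative ring with an ideal $I$. The $K$-theory suited
to the formal scheme $\Spf(R^\wedge_I)$ is the limit $\varprojlim K(R/I^n)$, see
for instance \cite{Wag76,KST19}. Clausen and Scholze \cite{CS20} attached to this
formal scheme a dualizable category $\Nuc^{CS}(R^\wedge_I)$ of nuclear solid
modules. They conjectured that its continuous $K$-theory, as defined in
\cite{E24}, is this limit. Efimov proved the conjecture in \cite{E25}. Here we
give a simpler proof.

With derived quotients no noetherian hypothesis is needed. From now on $R$ is any
commutative ring, $I=(a_1,\dots,a_m)$, and $R_n=\Kos(R;a_1^n,\dots,a_m^n)$ is the
Koszul algebra.

\begin{theo}[Efimov]\label{th:K}
There is an isomorphism
$K^{\cont}(\Nuc^{CS}(R^\wedge_I))\cong\varprojlim_n K(R_n)$.
For noetherian $R$ the right hand side is $\varprojlim_n K(R/I^n)$.
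\end{theo}

This is a case of a statement about all localizing invariants. Put
$\Pi^u=\prod_{n\geq1}\Perf(R_n)$, and let $\Pi^b\subset\Pi^u$ consist of the
sequences of uniformly bounded Tor-amplitude. The category $\Pi^b$ is the stable
envelope of the product of the additive categories of finitely generated
projective $R_n$-modules. Both categories carry the endofunctor
$F(M)_n=M_{n+1}\otimes_{R_{n+1}}R_n$.

\begin{theo}[Efimov]\label{th:CS}
For every accessible localizing invariant $\Phi$ of $R$-linear stable categories
there is a fiber sequence
\[
\Phi^{\cont}(\Nuc^{CS}(R^\wedge_I))\to\Phi(\Pi^b)
\xrightarrow{\id-\Phi(F)}\Phi(\Pi^b).
\]
In particular, if the target of $\Phi$ has countable products and
$\Phi(\Pi^b)\xrightarrow{\sim}\prod_n\Phi(\Perf(R_n))$, then the first term is
$\varprojlim_n\Phi(\Perf(R_n))$.
\end{theo}

Efimov also introduced the larger category
$\Nuc(R^\wedge_I)=\varprojlim_n^{\dual}D(R_n)$, where the limit is formed in
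dualizable categories. Our argument treats it at the same time.

\begin{theo}[Efimov]\label{th:Nuc}
Theorem \ref{th:CS} holds with $\Nuc(R^\wedge_I)$ and $\Pi^u$ in place of
$\Nuc^{CS}(R^\wedge_I)$ and $\Pi^b$. The natural map
$K^{\cont}(\Nuc(R^\wedge_I))\to\varprojlim_n K(R_n)$ is an isomorphism. For
noetherian $R$ one may replace $R_n$ by $R/I^n$ in this map and in the definition
of $\Nuc(R^\wedge_I)$.
\end{theo}

The idea of the proof is as follows. Consider sequences $x_n\in D(R_n)$ with maps
$s_n:x_n\to x_{n+1}\otimes_{R_{n+1}}R_n$, and call such a sequence
\emph{Fredholm} if every $s_n$ has a perfect fiber. Complete $R$-modules give
Fredholm sequences, and so do sequences of perfect modules. Let $\cB$ be the
category of sequences with $(x_n)\in\Pi^b$, and let $\cN$ be generated by $\cB$
and the complete module $P=(\bigoplus_\N R)^\wedge_I$. We apply $\Phi$ to
\[
0\to\cB\to\cN\to\cN/\cB\to0.
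\]
Taking the components $x_n$ identifies $\Phi(\cB)$ with $\Phi(\Pi^b)$. Taking the
indices $\Fiber(s_n)$ identifies $\Phi(\cN)$ with $\Phi(\Pi^b)$. The inclusion
then becomes $\id-\Phi(F)$. The quotient is the category of perfect modules over
the ring of operators on $P$ modulo compact operators, and it deloops
$\Nuc^{CS}(R^\wedge_I)$.

The closest earlier work is \cite{E25} itself. The oplax limit, the delooping by
a Calkin category, and the functors in our two swindles all come from there and
from \cite[Proposition 4.29]{E24}. Oplax systems of perfect complexes also appear
in the thesis of C\'ordova Fedeli \cite{Cor}, which builds on Efimov's theorem.
Writing a completed sum as a union over rates of decay is the usual way to
compute solid tensor products; it is due to Clausen and Scholze, see
\cite{And23}. The argument below differs from \cite{E25} in three places.
\begin{enumerate}
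\item In \cite{E25} the second swindle takes place in a double quotient of the
oplax limit, and one has to construct a diagonal functor and check that the
swindle descends. We perform it in the subcategory $\cN$, before taking any
quotient.
\item Morphisms in the quotient are computed by Lemma \ref{lem:approx}. It
replaces the Beck--Chevalley lemma, the appendix on filtered lax equalizers, and
the comparisons of bounded with unbounded quotients.
\item One formula, \eqref{eq:tau}, resolves both categories of nuclear modules.
We need no rigidification, no internal projectivity, no Mittag-Leffler theory,
and no theorem on permuting iterated limits and colimits.
\end{enumerate}
No result of \cite{E25} is used. Apart from standard foundations, Theorem
\ref{th:CS} needs one outside fact, that $P$ is nuclear. To pass to $K$-theory we
use that it commutes with products \cite{Cor,KW19}. Both are inputs of \cite{E25}
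as well. We do not reprove the theorems of \cite{E25} on internal projectivity and
on general Mittag-Leffler sequences, which are of independent interest.

Section \ref{sec:prelim} fixes notation and contains two elementary lemmas.
Section \ref{sec:Fredholm} computes the invariants of $\cN/\cB$ for an arbitrary
tower of compactly generated categories. Section \ref{sec:resolution} specializes
to the tower $D(R_n)$. Theorems \ref{th:K} and \ref{th:CS} are proved in Section
\ref{sec:solid}. Section \ref{sec:limits}, which is not needed for them, proves
Theorem \ref{th:Nuc} and Efimov's general theorem on inverse limits.

\section{Preliminaries on quotients and completions}\label{sec:prelim}

\subsection{Notation and terminology}

Categories are $\infty$-categories, $\Hom$ is the mapping spectrum, and tensor
products are derived. Stable categories and exact functors are linear over a
fixed compactly generated rigid $\mathbb E_1$-monoidal category, which is $D(R)$
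whenever $R$ is under discussion. We write $\langle\,\cdot\,\rangle$ for the
thick subcategory generated by given objects. Verdier quotients are
idempotent-completed. For a thick subcategory $\cB\subset\cN$ and $w,y\in\cN$
there is a fiber sequence \cite[Theorem I.3.3]{NS18}
\begin{equation}\label{eq:quotient}
\varinjlim_{x\in\cB_{/y}}\Hom(w,x)\to\Hom_{\cN}(w,y)\to\Hom_{\cN/\cB}(w,y).
\end{equation}
The colimit is filtered. More generally, for any exact functor $H$ to spectra,
$\varinjlim_{x\in\cB_{/y}}H(x)$ is exact in $y$, being the value of $H$ on the
ind-object $\Hom(-,y)|_{\cB}$. For a compactly generated $\cC$ and an uncountable
regular cardinal $\kappa$ we put $\Calk_\kappa(\cC)=\cC^\kappa/\cC^\omega$.

Throughout, $\Phi$ is an accessible localizing invariant with values in a stable
category. It is additive: a fiber sequence of exact functors $f'\to f\to f''$
gives $\Phi(f)=\Phi(f')+\Phi(f'')$. So $\Phi$ vanishes on a category closed under
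$c\mapsto\bigoplus_\N c$. The invariant $\Phi^{\cont}$ is the localizing
invariant of dualizable categories with $\Phi^{\cont}(\Ind(\cA))=\Phi(\cA)$
\cite[Theorem 4.10]{E24}.

\begin{lemma}\label{lem:epi}
Let $q:\cA\to\cA'$ be an exact functor of small idempotent-complete stable
categories with $\cA'=\langle q(\cA)\rangle$. For $c\in\cA$ define
$\tau(c)\in\Ind(\cA)$ by
\[
\Hom(w,\tau(c))=\Fiber(\Hom(w,c)\to\Hom(qw,qc)),\qquad w\in\cA.
\]
Suppose that $\Ind(q)$ kills $\tau(c)$ for all $c$ in a set of generators of
$\cA$. Then these objects $\tau(c)$ generate the kernel $\cX$ of $\Ind(q)$ as a
localizing subcategory, and
$0\to\cX\to\Ind(\cA)\to\Ind(\cA')\to0$ is a short exact sequence of dualizable
categories.
\end{lemma}

\begin{proof}
Write $q^*=\Ind(q)$. Its right adjoint $q_*$ preserves colimits, and $\tau$
extends to the colimit-preserving functor $\Fiber(\id\to q_*q^*)$. By assumption
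$q^*\tau=0$. So the counit $q^*q_*\to\id$ is invertible on the image of $q^*$,
hence everywhere. Thus $q^*$ is a quotient functor, and $\tau$ is a
colimit-preserving right adjoint to the inclusion of $\cX$. In particular $\cX$
is a retract of $\Ind(\cA)$, so it is dualizable, and it is generated by the
images of the generators.
\end{proof}

\subsection{Completed direct sums}

Put $R_0=0$ and $J_n=\Fiber(R\to R_n)$ for $n\geq0$. The completion of
$V\in D(R)$ is $\widehat V=\varprojlim V\otimes R_n$. We write $\hsum$ and
$\htens$ for completed sums and tensor products. Recall that
$\varinjlim R_n^\vee$ is the local cohomology $\Gamma_I R$. It follows that
$\varinjlim_n J_n^\vee\otimes R_k^\vee=0$ for every $k$. The terms are perfect,
so the dual tower $(J_n\otimes R_k)_n$ is pro-zero. In particular
$\widehat V\otimes R_k=V\otimes R_k$.

Let $\Lambda$ be the set of functions $\varphi:\Z_{\geq1}\to\Z_{\geq0}$ tending
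to infinity, with an arrow $\varphi\to\psi$ when $\psi\leq\varphi$. It is a
directed poset. Choose $\nu(k)\geq k$, with $\nu(0)=0$, such that
$J_{\nu(k)}\otimes R_k\to J_k\otimes R_k$ is null. For $\varphi\in\Lambda$ put
$\varphi'(j)=\max\{k:\nu(k)\leq\varphi(j)\}$. Then $\varphi'\in\Lambda$,
$\varphi'\leq\varphi$, and
\begin{equation}\label{eq:null}
J_{\varphi(j)}\otimes R_{\varphi'(j)}\to J_{\varphi'(j)}\otimes R_{\varphi'(j)}
\quad\text{is null for every }j.
\end{equation}

\begin{lemma}\label{lem:decay}
For any sequence $(V_j)_{j\geq1}$ in $D(R)$ there are natural isomorphisms in
$D(R)$
\begin{enumerate}
\item $\varinjlim_{\varphi}\prod_j J_{\varphi(j)}\otimes\widehat V_j
\cong\hsum_jV_j$, compatible with the maps to $\prod_j\widehat V_j$;
\item $\varinjlim_{\varphi}\hsum_j J_{\varphi(j)}\otimes V_j\cong\hsum_jV_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $V_{j,n}=V_j\otimes R_n$. Then $\hsum_jV_j$ is the fiber of the
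endomorphism $1-t$ of $\prod_{n\geq 0}\bigoplus_jV_{j,n}$, where $t$ is given by
the transition maps. A family of homotopy classes in the $V_{j,n}$ has finitely
many nonzero members for each $n$ if and only if, for some $\varphi\in\Lambda$,
it vanishes whenever $n\leq\varphi(j)$. So $1-t$ is the colimit over $\varphi$ of
the maps
\[
1-t:\prod_j\prod_{n>\varphi(j)}V_{j,n}\to\prod_j\prod_{n\geq\varphi(j)}V_{j,n}.
\]
The fiber of the $j$-th factor is
$\Fiber(\varprojlim_nV_{j,n}\to V_{j,\varphi(j)})
=J_{\varphi(j)}\otimes\widehat V_j$.

(ii) The cone of the natural map is
$\varinjlim_\varphi\hsum_jR_{\varphi(j)}\otimes V_j$. By (i) and the cofinality
of the diagonal in $\Lambda\times\Lambda$, it is
$\varinjlim_\varphi\prod_jJ_{\varphi(j)}\otimes R_{\varphi(j)}\otimes\widehat V_j$.
Here the transition map from $\varphi$ to $\varphi'$ is null by \eqref{eq:null}.
\end{proof}

\section{Localizing invariants of Fredholm sequences}\label{sec:Fredholm}

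Let $\cC_1\leftarrow\cC_2\leftarrow\cdots$ be a tower of compactly generated
stable categories whose transition functors preserve colimits and compact
objects. We write $M|_n$ for the image in $\cC_n$ of $M\in\cC_k$, $k\geq n$, and
we put $F(M)_n=M_{n+1}|_n$ for $M\in\prod\cC_n$. Fix an uncountable regular
cardinal $\kappa$ and a thick subcategory $\Pi\subset\prod\cC_n^\omega$ with the
following property.
\begin{itemize}
\item[$(*)$] If $M\in\Pi$ and each $N_n$ is a finite sum of objects $M_k|_n$ with
$k\geq n$, then $N\in\Pi$.
\end{itemize}
The whole product has this property, and so does $\Pi^b$.

Let $\cL$ be the oplax limit of the tower. Its objects are sequences
$x_n\in\cC_n$ with maps $s_n:x_n\to x_{n+1}|_n$. Colimits in $\cL$ are computed
componentwise, and there is a fiber sequence \cite[Proposition II.1.5]{NS18}
\begin{equation}\label{eq:oplax}
\Hom_\cL(w,y)\to\prod_n\Hom(w_n,y_n)\to\prod_n\Hom(w_n,y_{n+1}|_n).
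\end{equation}
Define $p,\delta:\cL\to\prod\cC_n$ by $p(x)_n=x_n$ and
$\delta(x)_n=\Fiber(s_n)$. The kernel of $\delta$ is the ordinary limit
$\varprojlim\cC_n$. The functor $x\mapsto x_k$ has the fully faithful right
adjoint
\[
\Theta_k(M)=(M|_1,\dots,M|_{k-1},M,0,0,\dots).
\]
For $M\in\prod\cC_n$ put $\Theta(M)=\bigoplus_k\Theta_k(M_k)$. Then
$\delta\Theta\cong\id$.

Finally, fix a thick subcategory $\cA\subset\varprojlim\cC_n^\kappa$ closed under
$c\mapsto\bigoplus_\N c$, and put
\[
\cB=p^{-1}(\Pi),\qquad \cN=\langle\cB,\cA,\Theta(\Pi)\rangle\subset\cL.
\]
Checking on generators, we get $\delta(\cN)\subset\Pi$. So the objects of $\cN$
are Fredholm: their maps $s_n$ become invertible in the Calkin categories. This
gives a functor
\begin{equation}\label{eq:toCalk}
\cN/\cB\to\varprojlim_n\Calk_\kappa(\cC_n).
\end{equation}
Call $y\in\cL$ \emph{tame} if each $y_n$ can be written as a directed colimit of
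objects $y_{n,i}$ in such a way that $(y_{n,i_n})_n\in\Pi$ for every choice of
indices $i_n$. If $\Pi$ is the whole product, every object is tame.

\begin{theo}\label{th:Fredholm}
\begin{enumerate}
\item There is a cofiber sequence
\[
\Phi(\Pi)\xrightarrow{\id-\Phi(F)}\Phi(\Pi)\to\Phi(\cN/\cB).
\]
\item If $\cA$ is generated by tame objects, then \eqref{eq:toCalk} is fully
faithful.
\end{enumerate}
\end{theo}

\subsection{Two Eilenberg swindles}

\begin{proof}[Proof of Theorem \ref{th:Fredholm} (i)]
For $M\in\cC_k$ let $\iota_k(M)\in\cL$ have $M$ in place $k$ and zero elsewhere.
For $x\in\cL$ put
\begin{align*}
T_k(x)&=(0,\dots,0,x_k,x_{k+1},\dots),\\
G_k(x)&=(x_k|_1,\dots,x_k|_{k-1},x_k,x_{k+1},\dots).
\end{align*}
These functors are the restriction to the indices $\geq k$ followed by its left,
respectively right, adjoint. The units and counits give natural fiber sequences
\begin{gather*}
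T_{k+1}(x)\to T_k(x)\to\iota_k(x_k),\\
\Theta_k(\delta(x)_k)\to G_k(x)\to G_{k+1}(x),\\
T_{k+1}(x)\to G_k(x)\to\Theta_k(x_k),
\end{gather*}
as one sees on components. Put $T=\bigoplus_{k\geq2}T_k$,
$G=\bigoplus_{k\geq2}G_k$ and $\iota(M)=\bigoplus_k\iota_k(M_k)$. Since
$T_1=G_1=\id$, summing over $k\geq1$ gives fiber sequences of endofunctors of
$\cL$:
\begin{equation}\label{eq:three}
T\to\id\oplus T\to\iota p,\qquad
\Theta\delta\to\id\oplus G\to G,\qquad
T\to\id\oplus G\to\Theta p.
\end{equation}

The functor $T$ preserves $\cB$, because $T(x)_n=x_n^{\oplus(n-1)}$. The first
sequence in \eqref{eq:three} therefore gives $\Phi(\iota p)=\id$ on $\Phi(\cB)$.
As $p\iota\cong\id$, the map $\Phi(\iota):\Phi(\Pi)\to\Phi(\cB)$ is an
isomorphism.

The functor $G$ preserves $\cN$. Indeed, $G(c)\cong\bigoplus_\N c$ for $c\in\cA$.
Next, $G\Theta(M)\cong\Theta((M_j^{\oplus(j-1)})_j)$, since $G_k\Theta_j$ is
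$\Theta_j$ for $k\leq j$ and zero otherwise. Lastly $G(\cB)\subset\cN$ by the
third sequence in \eqref{eq:three}. The second sequence therefore gives
$\Phi(\Theta\delta)=\id$ on $\Phi(\cN)$. As $\delta\Theta\cong\id$, the map
$\Phi(\delta):\Phi(\cN)\to\Phi(\Pi)$ is an isomorphism.

Under these two isomorphisms the map $\Phi(\cB)\to\Phi(\cN)$ becomes
$\Phi(\delta\iota)$. This is $\id-\Phi(F)$, because
$\delta\iota\cong\id\oplus F[-1]$.
\end{proof}

\subsection{Morphisms in the quotient}

\begin{lemma}\label{lem:approx}
Let $H_n$ be colimit-preserving functors from $\cC_n$ to spectra, and put
$H(y)=\prod_nH_n(y_n)$. If $y\in\cL$ is tame, then
$\varinjlim_{x\in\cB_{/y}}H(x)\to H(y)$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $(\xi_n)\in\pi_dH(y)$. We choose $x_n=y_{n,i_n}$ by induction on $n$. Take
$i_n$ so large that $\xi_n$ lifts to $H_n(x_n)$ and, for $n>1$, the composition
$x_{n-1}\to y_{n-1}\to y_n|_{n-1}$ factors through $x_n|_{n-1}$. This is possible
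since $x_{n-1}$ is compact. The factorizations, with their homotopies, define an
object $x\in\cB$ and a map $x\to y$ along which $(\xi_n)$ lifts. So our map is
surjective on homotopy groups.

Now let $x\in\cB_{/y}$, and suppose that $\xi\in\pi_dH(x)$ vanishes in $H(y)$.
Then $\xi$ lifts to $H(z)$, where $z=\Fiber(x\to y)$. The object $z$ is tame:
each map $x_n\to y_n$ factors through some $y_{n,i_n}$, and
$z_n=\varinjlim_{i\geq i_n}\Fiber(x_n\to y_{n,i})$. By the surjectivity for $z$,
the lift comes from some $x'\in\cB_{/z}$. The map from $x$ to the cone of
$x'\to x$ is then a morphism of $\cB_{/y}$ which kills $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Fredholm} (ii)]
For $v\in\cC_n^\kappa$ let $\cK_n(v,-)$ be the colimit-preserving functor on
$\cC_n$ that agrees with $\Hom(v,-)$ on compact objects. By \eqref{eq:quotient},
on $\cC_n^\kappa$ it is the fiber of the map from $\Hom(v,-)$ to the $\Hom$ in
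$\Calk_\kappa(\cC_n)$. For $w,y\in\cN$ let $\cK(w,y)$ be the fiber of the map
from $\Hom_\cL(w,y)$ to the $\Hom$ in $\varprojlim\Calk_\kappa(\cC_n)$. This
limit is a full subcategory of the oplax limit, so \eqref{eq:oplax} gives a fiber
sequence
\begin{equation}\label{eq:K}
\cK(w,y)\to\prod_n\cK_n(w_n,y_n)\to\prod_n\cK_n(w_n,y_{n+1}|_n).
\end{equation}
For $x\in\cB$ we have $\cK(w,x)=\Hom(w,x)$. In view of \eqref{eq:quotient}, we
must show that $\varinjlim_{x\in\cB_{/y}}\cK(w,x)\to\cK(w,y)$ is an isomorphism.
Both sides are exact in $y$. The category $\cN$ is generated by tame objects,
since $\Theta(M)_n=\bigoplus_{k\geq n}M_k|_n$ is the colimit of its finite
partial sums and $(*)$ holds. For tame $y$, apply Lemma \ref{lem:approx} to the
two products in \eqref{eq:K}.
\end{proof}

\section{A resolution by completed direct sums}\label{sec:resolution}

We now take $\cC_n=D(R_n)$ and $\kappa=\omega_1$. Complete $R$-modules form a
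full subcategory of $\varprojlim D(R_n)$ via $V\mapsto(V\otimes R_n)_n$, and
completed sums become sums in $\cL$. We consider two cases.
\begin{itemize}
\item \emph{Bounded case:} $\Pi=\Pi^b$, and a sequence $(E_j)_{j\geq1}$ of
perfect $R$-modules is \emph{admissible} if it has uniformly bounded
Tor-amplitude.
\item \emph{Unbounded case:} $\Pi=\Pi^u$, and every such sequence is admissible.
\end{itemize}
Let $\cA$ be the thick subcategory generated by the modules $c=\hsum_jE_j$ with
$(E_j)$ admissible. It is closed under countable multiples, and its generators
are tame, as one sees from the partial sums. In the bounded case, filtering the
$E_j$ by degree shows that $\cA=\langle P\rangle$, where $P=\hsum_jR$. For a
generator $c$ and $\varphi\in\Lambda$ put
\[
c_\varphi=\hsum_jJ_{\varphi(j)}\otimes E_j\in\cA.
\]

\begin{theo}\label{th:resolution}
In both cases the functor $q:\cA\to\cN/\cB$ induces a short exact sequence of
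dualizable categories
\[
0\to\cX\to\Ind(\cA)\to\Ind(\cN/\cB)\to0.
\]
The kernel $\cX$ is generated by the objects
\begin{equation}\label{eq:tau}
\tau(c)\cong\varinjlim_{\varphi\in\Lambda}c_\varphi\quad\text{in }\Ind(\cA),
\end{equation}
and in the bounded case by $\tau(P)$ alone. There is a fiber sequence
\[
\Phi^{\cont}(\cX)\to\Phi(\Pi)\xrightarrow{\id-\Phi(F)}\Phi(\Pi).
\]
\end{theo}

The proof needs two lemmas.

\begin{lemma}\label{lem:generation}
We have $\cN=\langle\cB,\cA\rangle$.
\end{lemma}

\begin{proof}
We must show that $\Theta(\Pi)\subset\langle\cB,\cA\rangle$. Put $\Theta_0=0$.
For $(E_j)$ admissible and $\varphi\in\Lambda$, the natural map
\begin{equation}\label{eq:truncate}
\hsum_jE_j\to\bigoplus_j\Theta_{\varphi(j)}(E_j\otimes R_{\varphi(j)})
\end{equation}
has a fiber with components $\bigoplus_{\varphi(j)<n}E_j\otimes R_n$. This fiber
is in $\cB$, so the target of \eqref{eq:truncate} is in $\langle\cB,\cA\rangle$.
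Taking $\varphi(j)=j$ and $E_j$ free, we obtain $\Theta(M)$ for every sequence
$M$ of finitely generated free modules. Such sequences generate $\Pi^b$, by
induction on the amplitude. This settles the bounded case.

In the unbounded case let $M\in\Pi^u$, and put $h=h(j)=\lfloor j/2\rfloor$ and
$N_j=M_j|_h$. The map $\Theta_j(M_j)\to\Theta_h(N_j)$ is invertible in the
components $n\leq h$. So the fiber of $\Theta(M)\to\bigoplus_j\Theta_{h(j)}(N_j)$
is in $\cB$. Let $E_j$ be the $R$-module underlying $N_j$, which is perfect. By
\eqref{eq:truncate} with $\varphi=h$, it suffices to show that the $R_h$-module
$N_j$ is a retract of $E_j\otimes_RR_h$.

Put $B=R_h\otimes_RR_h$, with its two maps $i_1,i_2:R_h\to B$. A map of animated
$R$-algebras $R_h\to B$ is a choice of null-homotopies of $a_1^h,\dots,a_m^h$ in
$B$, and two choices differ by elements of $\pi_1B$. Restriction to $R_j$
multiplies these elements by $a_i^{j-h}$, which kills $\pi_1B$ since $j-h\geq h$.
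So $i_1$ and $i_2$ become homotopic on $R_j$, and
\[
E_j\otimes_RR_h=N_j\otimes_{R_h,i_1}B\cong M_j\otimes_{R_j}B
\cong N_j\otimes_{R_h,i_2}B
\]
as $B$-modules. The multiplication $B\to R_h$ is a retraction of $i_2$. Hence,
after restriction along $i_2$, the last module has $N_j$ as a retract.
\end{proof}

\begin{lemma}\label{lem:trace}
For $c=\hsum_jE_j$ and $\varphi\in\Lambda$ there are an object $e\in\cA$ and maps
$\varepsilon:c_\varphi\htens e\to\widehat R$ and
$\eta:\widehat R\to e\htens c_{\varphi'}$ such that the transition map
$c_\varphi\to c_{\varphi'}$ is the composition
\[
c_\varphi\xrightarrow{\id\otimes\eta}c_\varphi\htens e\htens c_{\varphi'}
\xrightarrow{\varepsilon\otimes\id}c_{\varphi'}.
\]
\end{lemma}

\begin{proof}
The transition map is the completed sum of the maps $f_j:U_j\to U_j'$, where
$U_j=J_{\varphi(j)}\otimes E_j$ and $U_j'=J_{\varphi'(j)}\otimes E_j$. Put
$e=\hsum_jU_j^\vee$. Let $\varepsilon$ be the evaluation on the summands
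$U_j\otimes U_j^\vee$ and zero on the others. Regard $f_j$ as a class in
$W_j=U_j^\vee\otimes U_j'$. By \eqref{eq:null} it vanishes in
$W_j\otimes R_{\varphi'(j)}$, so it lifts to $J_{\varphi'(j)}\otimes W_j$. By
Lemma \ref{lem:decay} (i) there is a class in $\hsum_jW_j$ with components $f_j$.
Let $\eta$ be its image under the diagonal inclusion
$\hsum_jW_j\to e\htens c_{\varphi'}$. The displayed composition restricts to
$f_j$ on each summand $U_j$, so it is homotopic to the transition map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:resolution}]
By Lemma \ref{lem:generation} the image of $q$ generates $\cN/\cB$. We check the
remaining hypothesis of Lemma \ref{lem:epi}. For $w\in\cA$ put
$w^*=\Hom_R(w,\widehat R)$. Then
\[
\cK_n(w\otimes R_n,-)=\Hom_R(w,R_n)\otimes_{R_n}-=w^*\otimes_R-.
\]
Theorem \ref{th:Fredholm} (ii) and \eqref{eq:K} now give, for all $c\in\cA$,
\[
\Hom(w,\tau(c))=\cK(w,c)=\varprojlim_n w^*\otimes c\otimes R_n=w^*\htens c,
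\]
with its canonical map to $\Hom(w,c)$.

Let $c=\hsum_jE_j$. Lemma \ref{lem:decay} (ii), applied to $V_j=w^*\otimes E_j$,
shows that $\tau(c)\cong\varinjlim\tau(c_\varphi)$. By Lemma \ref{lem:trace} the
map $c_\varphi\to c_{\varphi'}$ lifts to $c_\varphi^*\htens c_{\varphi'}$, so $q$
sends it to zero. Hence $\Ind(q)$ kills $\varinjlim c_\varphi$, and therefore
\[
\varinjlim c_\varphi\cong\tau(\varinjlim c_\varphi)
\cong\varinjlim\tau(c_\varphi)\cong\tau(c).
\]
This is \eqref{eq:tau}, and Lemma \ref{lem:epi} gives the exact sequence and the
generators. Since $\Phi(\cA)=0$, we get
$\Phi^{\cont}(\cX)\cong\Omega\Phi(\cN/\cB)$. The fiber sequence follows from
Theorem \ref{th:Fredholm} (i).
\end{proof}

\section{The category of nuclear solid modules}\label{sec:solid}

\subsection{Comparison with the resolution}

We work with light solid abelian groups \cite{CS24}, as in \cite{E25}. Let $\cS$
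be the category of modules over $R^\wedge_I=\varprojlim R_n$ in their derived
category, and write $\one$ for its unit. It has the compact generator
$Q=\one\otimes_\Z\prod_\N\Z$. The object $\one$ is a retract of $Q$, and
$Q\otimes Q\cong Q$. Put $Q^\vee=\iHom(Q,\one)$. An object $X$ is \emph{nuclear}
if
\[
Q^\vee\otimes X\to\iHom(Q,X)
\]
is an isomorphism \cite[Definition 13.10, Proposition 13.14]{CS20}. By definition
$\Nuc^{CS}(R^\wedge_I)\subset\cS$ is the localizing subcategory of nuclear
objects.

For $V\in D(R)$ put $u(V)=\varprojlim_nV\otimes R_n$, where the terms are
discrete and the limit is taken in $\cS$. This functor is exact, $R$-linear and
lax symmetric monoidal. It satisfies $u(V)\otimes R_n=V\otimes R_n$, so it is
fully faithful on complete modules. Since $\iHom_\Z(\prod_\N\Z,W)=\bigoplus_\N W$
for discrete $W$, we have
\begin{equation}\label{eq:Q}
\iHom(Q,u(V))=u(\textstyle\bigoplus_\N V),\qquad
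\text{and in particular }Q^\vee=u(P).
\end{equation}

We use one fact about the solid tensor product: \emph{a connective $I$-complete
object of $\cS$ which is discrete modulo $I$ is nuclear}
\cite[Theorem 1.3 (iii), Lemma 2.18]{AM24}; see also \cite[Satz 3.8]{And23}. We
need it only for $u(P)$. It implies that $u(P)\otimes u(P)\cong\iHom(Q,u(P))$ is
$I$-complete. The map $u(P)\otimes u(P)\to u(P\htens P)$ is invertible modulo
$I$, hence invertible. So $u$ is symmetric monoidal on $\cA=\langle P\rangle$.

\begin{prop}\label{prop:solid}
In the bounded case, the colimit-preserving extension $\bar u:\Ind(\cA)\to\cS$ of
$u$ restricts to an $R$-linear equivalence $\cX\simeq\Nuc^{CS}(R^\wedge_I)$.
\end{prop}

\begin{proof}
First, $\bar u(\tau(P))=\varinjlim u(P_\varphi)\to u(P)$ is an isomorphism. This
can be tested with $\Hom(Q,-)$, and by \eqref{eq:Q} it is then Lemma
\ref{lem:decay} (ii) for $V_j=\bigoplus_\N R$.

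Next, apply $u$ to Lemma \ref{lem:trace}. We find that the transition maps below
factor as shown, naturally in $Y\in\cS$:
\begin{gather}
\Hom(u(P_{\varphi'}),Y)\to\Hom(\one,u(e)\otimes Y)\to\Hom(u(P_\varphi),Y),
\label{eq:f1}\\
\Hom(\one,u(P_\varphi)\otimes Y)\to\Hom(u(e),Y)
\to\Hom(\one,u(P_{\varphi'})\otimes Y).\label{eq:f2}
\end{gather}

Let $Z=\varinjlim z_i$ be an object of $\Ind(\cA)$. Let $C_\varphi$ be the cone
of
\[
\Hom(P_\varphi,Z)=\varinjlim_i\Hom(u(P_\varphi),u(z_i))
\to\Hom(u(P_\varphi),\bar u(Z)).
\]
The middle term of \eqref{eq:f1} commutes with colimits in $Y$, so
$C_{\varphi'}\to C_\varphi$ is null. Thus the system $(C_\varphi)$ is pro-zero,
and passing to the limit gives
$\Hom(\tau(P),Z)\cong\Hom(\bar u(\tau(P)),\bar u(Z))$. As $\tau(P)$ generates
$\cX$, the functor $\bar u$ is fully faithful on $\cX$. Its image is the
localizing subcategory generated by the nuclear object $u(P)$.

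It remains to show that a nuclear object $Y$ with $\Hom(u(P),Y)=0$ is zero. For
such $Y$ the middle term of \eqref{eq:f2} vanishes, since
$e\in\langle P\rangle$. Therefore
\[
\Hom(Q,Y)=\Hom(\one,u(P)\otimes Y)
=\varinjlim_\varphi\Hom(\one,u(P_\varphi)\otimes Y)=0.\qedhere
\]
\end{proof}

\subsection{Localizing invariants and $K$-theory}

\begin{proof}[Proof of Theorem \ref{th:CS}]
Combine Theorem \ref{th:resolution} with Proposition \ref{prop:solid}. For the
last assertion, the fiber of $\id-\Phi(F)$ on $\prod_n\Phi(\Perf(R_n))$ is the
inverse limit.
\end{proof}

For noetherian rings we recall a standard fact.

\begin{lemma}\label{lem:noeth}
If $R$ is noetherian, then $(R_n)\to(R/I^n)$ is a pro-isomorphism of
$\mathbb E_\infty$-$R$-algebras.
\end{lemma}

\begin{proof}
For $i>0$ the tower $(\pi_iR_n)$ is pro-zero \cite[Tag 0921]{Stacks}, and for
$i>m$ it is zero. The map $\tau_{\leq i}R_n\to\tau_{\leq i-1}R_n$ is functorially
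a pullback of $\tau_{\leq i-1}R_n\to\tau_{\leq i-1}R_n\oplus\pi_iR_n[i+1]$
\cite[Section 7.4.1]{Lur17}, so it is a pro-isomorphism for $i>0$. Finally
$\pi_0R_n=R/(a_1^n,\dots,a_m^n)$, and these ideals are cofinal with the powers of
$I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:K}]
Nonconnective $K$-theory commutes with products of additive $\infty$-categories
\cite[Proposition 2.11]{Cor}. Thus $K(\Pi^b)\cong\prod_nK(R_n)$, and Theorem
\ref{th:CS} applies. The noetherian case follows from Lemma \ref{lem:noeth}.
\end{proof}

\section{Dualizable inverse limits}\label{sec:limits}

Let $(\cC_n)$ and $\kappa$ be as in Section \ref{sec:Fredholm}. By
\cite[Theorem 1.91]{E24}, the limit $\varprojlim^{\dual}\cC_n$ is the kernel,
formed in dualizable categories, of
\begin{equation}\label{eq:duallim}
\Ind(\varprojlim\cC_n^\kappa)\to\Ind(\varprojlim\Calk_\kappa(\cC_n)).
\end{equation}
This is the ordinary kernel whenever the inclusion of the latter has a
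colimit-preserving right adjoint. We obtain the general theorem of \cite{E25} on
inverse limits at once.

\begin{theo}[Efimov]\label{th:general}
Suppose that \eqref{eq:duallim} is a quotient functor, and put
$\Pi=\prod\cC_n^\omega$. Then there is a fiber sequence
\[
\Phi^{\cont}(\varprojlim\nolimits^{\dual}\cC_n)\to\Phi(\Pi)
\xrightarrow{\id-\Phi(F)}\Phi(\Pi).
\]
\end{theo}

\begin{proof}
Take $\cA=\varprojlim\cC_n^\kappa$. By assumption its image generates the target
of \eqref{eq:toCalk}, so this functor is an equivalence by Theorem
\ref{th:Fredholm} (ii). As $\Phi(\cA)=0$, the first term is
$\Omega\Phi(\cN/\cB)$. Now apply Theorem \ref{th:Fredholm} (i).
\end{proof}

When $\Phi$ commutes with the product, the fiber sequence gives an isomorphism
with $\varprojlim\Phi^{\cont}(\cC_n)$. We check that the natural map is one as
well. That map is obtained by applying $\Omega$ to the map in the next
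proposition.

\begin{prop}\label{prop:natural}
In the setting of Section \ref{sec:Fredholm}, suppose that the target of $\Phi$
has countable products and that
$\Phi(\Pi)\xrightarrow{\sim}\prod_n\Phi(\cC_n^\omega)$. Then
$\Phi(\cN/\cB)\to\varprojlim_n\Phi(\Calk_\kappa(\cC_n))$ is an isomorphism.
\end{prop}

\begin{proof}
In the oplax limit of the finite tower
$\cC_1^\kappa\leftarrow\dots\leftarrow\cC_k^\kappa$, let $\cB_k$ consist of the
objects with all $x_n$ compact, and $\cN_k$ of those with all $\Fiber(s_n)$
compact. The functors $x\mapsto x_k$ from $\cB_k$ to $\cC_k^\omega$ and from
$\cN_k$ to $\cC_k^\kappa$ both have the fully faithful right adjoint $\Theta_k$,
and both have kernel $\cB_{k-1}$. Hence
$\Phi(\cN_k/\cB_k)\cong\Phi(\Calk_\kappa(\cC_k))$. By induction and
$\Phi(\cC_k^\kappa)=0$, the functors $p$ and $\delta$ induce isomorphisms
\[
\Phi(\cB_k)\cong\prod_{n\leq k}\Phi(\cC_n^\omega),\qquad
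\Phi(\cN_k)\cong\prod_{n<k}\Phi(\cC_n^\omega).
\]
All of this is compatible with truncating the tower. In the proof of Theorem
\ref{th:Fredholm} (i) we saw that $p$ and $\delta$ identify $\Phi(\cB)$ and
$\Phi(\cN)$ with $\Phi(\Pi)$. So $\Phi(\cB)\cong\varprojlim\Phi(\cB_k)$ and
$\Phi(\cN)\cong\varprojlim\Phi(\cN_k)$, and we take cofibers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Nuc}]
We use the unbounded case of Section \ref{sec:resolution}, and claim that
$\cA=\varprojlim D(R_n)^{\omega_1}$. Recall that every object of
$\varprojlim D(R_n)$ comes from a complete $R$-module $c$
\cite[Sections 6.7 and 7.1]{GR14}. Suppose that each $c\otimes R_n$ is
$\omega_1$-compact over $R_n$, hence over $R$. Since $R_n^\vee\cong R_n[-m]$, the
module $\Gamma_Ic=\varinjlim R_n^\vee\otimes c$ is $\omega_1$-compact in $D(R)$.
So it is a sequential colimit of perfect modules $E_j$. Its completion $c$ is
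then the cone of an endomorphism of $\hsum_jE_j$, which proves the claim.

By Theorem \ref{th:Fredholm} (ii), the ordinary kernel of \eqref{eq:duallim} is
the category $\cX$ of Theorem \ref{th:resolution}. Its inclusion has a
colimit-preserving right adjoint, so $\cX\simeq\Nuc(R^\wedge_I)$, and Theorem
\ref{th:resolution} gives the fiber sequence. Nonconnective $K$-theory commutes
with products of small stable categories \cite[Theorem 1.3]{KW19}, so Proposition
\ref{prop:natural} gives the assertion on $K$-theory. The noetherian case again
follows from Lemma \ref{lem:noeth}.
\end{proof}

\end{document}
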